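\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\newtheorem{Prop}{Proposition}[section]
\newtheorem{Th}[Prop]{Theorem}
\newtheorem{Cor}[Prop]{Corollary}
\newtheorem{Lemma}[Prop]{Lemma}
\theoremstyle{definition}
\newtheorem{Ex}[Prop]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\HH}{\mathbb H}
\newcommand{\mc}{\mathcal}
\newcommand{\hN}{\widehat N}
\newcommand{\ov}{\overline}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Int}{\operatorname{int}}

\title{Existence of an isotopy whose trajectories\\ are transverse to a foliation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By theorems of Le Calvez, of Jaulent, and of B\'eguin, Crovisier and Le Roux, a surface homeomorphism isotopic to the identity has a maximal isotopy and a singular foliation such that every trajectory is \emph{homotopic} to a transverse path. We show that they can be chosen so that every trajectory \emph{is} transverse. No assumption is made on the homeomorphism or on its fixed points. Away from the singular set the foliation may even be prescribed. On the whole surface it may not.

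\medskip\noindent\textbf{Keywords:} surface homeomorphism, maximal isotopy, transverse foliation, Brouwer line, brick decomposition, harmonic measure
\end{abstract}

\bigskip

Throughout, $M$ is a connected, oriented, second countable surface without boundary, and $F$ is a homeomorphism of $M$ isotopic to the identity. An \emph{isotopy of $F$} is a path of homeomorphisms $I=(F_t)_{t\in[0,1]}$ from the identity to $F$. The \emph{trajectory} of $z$ is the path $t\mapsto F_t(z)$, and $\Fix(I)$ is the set of points with constant trajectory. The isotopy is \emph{maximal} if no trajectory in $M\setminus\Fix(I)$ is a loop contractible in $M\setminus \Fix(I)$. We write $I_0\le I$ if $\Fix(I_0)\subset\Fix(I)$ and the two trajectories of every $z\notin\Fix(I_0)$ are homotopic, with fixed endpoints, in $M\setminus\Fix(I_0)$. Our main result is the following.

\begin{Th}\label{Th:main}
For every isotopy $I_0$ of $F$ there exist a maximal isotopy $I=(F_t)_{t\in[0,1]}$ of $F$ with $I_0\le I$, and an oriented topological foliation $\mc F$ of $M\setminus\Fix(I)$, such that for every $z\notin \Fix(I)$ the trajectory $t\mapsto F_t(z)$ is positively transverse to $\mc F$. If $I_0$ is maximal, then $\Fix(I)=\Fix(I_0)$.
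\end{Th}

A path is \emph{positively transverse} if it crosses the leaves from left to right: in oriented charts where the leaves are upward vertical lines, its first coordinate is strictly increasing. (In \cite{Ja} such a path is called negatively transverse, the foliation being positively transverse to it.)

Let us compare this with what was known. Say that a foliation is \emph{homotopically transverse} to an isotopy if every trajectory in its domain is homotopic there, with fixed endpoints, to a positively transverse path. Le Calvez \cite{LC05} proved that such a foliation exists when no trajectory is a contractible loop. Jaulent \cite{Ja} treated the general case by removing a closed set $X$ of fixed points. His isotopy is defined only on $M\setminus X$, and he asked whether maximal isotopies of $M$ exist. The answer is the following theorem, which we use.

\begin{Th}[B\'eguin, Crovisier, Le Roux {\cite[Corollary 1.3]{BCL}}]\label{Th:BCL}
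For every isotopy $I_0$ of $F$ there is a maximal isotopy $I$ of $F$ with $I_0\le I$.
\end{Th}

A maximal isotopy together with a homotopically transverse foliation is the starting point of forcing theory \cite{LCT}. There the transverse paths are chosen one point at a time. Schuback \cite{Sc} has shown how to choose them coherently along finitely many orbits in the plane. Theorem~\ref{Th:main} chooses them for all points at once, so that at each time they define a homeomorphism of $M$. It contains the main theorem of \cite{Ja}, whose lifts are obtained by restricting $I$ to $M\setminus Y$ for closed sets $Y\subset\Fix(I)$.

If we only ask for an isotopy of the complement of the fixed set, any foliation will do.

\begin{Th}\label{Th:any}
Let $I$ be a maximal isotopy of $F$, and let $\mc F$ be any foliation of $N=M\setminus\Fix(I)$ homotopically transverse to $I$. There is an isotopy of $F_{|N}$ in $N$ whose trajectories are positively transverse to $\mc F$ and homotopic in $N$ to those of $I$.
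\end{Th}

The two theorems cannot be merged, as the following example shows.

\begin{Ex}
On $\R^2$ let $F_t(x,y)=(2^tx,y)$ for $x\ge0$, and let $F_t$ be the identity for $x\le 0$. Deform the vertical foliation of $\{x>0\}$ inside each box $[1.2\cdot2^{-n},1.8\cdot 2^{-n}]\times[-2,2]$, $n\geq 0$, so that one leaf folds and crosses the band $|y|\le1$ three times. The leaves are still Brouwer lines of $F_1$ (see \S\ref{ss:lines}), so the new foliation is homotopically transverse. A transverse path from $(2^{-n},0)$ to its image meets the folded leaf only once, so it leaves the band $|y|<1$. Hence no isotopy with transverse trajectories is continuous at the origin.
\end{Ex}

Theorem~\ref{Th:main} also allows us to cut the dynamics into arbitrarily short steps without changing the foliation.

\begin{Cor}
In Theorem~\ref{Th:main}, for $0\le s<t\le1$, the isotopy $(F_r\circ F_s^{-1})_{s\le r\le t}$ is maximal, has fixed set $\Fix(I)$, and has trajectories positively transverse to $\mc F$. In particular, $F$ is a product of homeomorphisms arbitrarily close to the identity, which have maximal isotopies with the same fixed set and the same transverse foliation.
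\end{Cor}

\begin{proof}
The new trajectories are subpaths of the old ones. A positively transverse loop is never contractible in the domain of the foliation, by the Poincar\'e--Bendixson theorem.
\end{proof}

The spaces of fixed point free homeomorphisms of the plane, and paths in them, were studied by Bonino \cite{Bo} and Le Roux \cite{LR}, without reference to a foliation or to a covering group. We work in the topological category, and we make no claim about smooth or area-preserving isotopies.

\medskip

Section~\ref{s:gen} fixes the notation. In Section~\ref{s:pres} we deduce the theorems from two constructions.
\begin{enumerate}
\item Section~\ref{s:fol} builds a foliation which has no long folds near $\Fix(I)$. Le Calvez's theorem gives no such control, so we do not use it, and we reprove it along the way. We rely on Franks' lemma \cite{Fr}, on Sauzet's method of merging free bricks \cite{Sa}, and on Le Calvez's idea \cite{LC04} of extending the order on the bricks to a total order. The new points are the construction of small bricks, and the fact that the total order can be made invariant under the covering group.
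\item Section~\ref{s:iso} builds the isotopy from the conformal parametrization of the strip between each leaf and its preimage. The use of conformal maps to produce canonical isotopies goes back to Kneser \cite{Kn}.
\end{enumerate}

\section{Generalities}\label{s:gen}

\subsection{Notation}

From now on $I$ is a maximal isotopy of $F$, $X=\Fix(I)$ and $N=M\setminus X$. Let $\pi:\hN\to N$ be the disjoint union of the universal coverings of the components of $N$. The word \emph{invariant} always refers to the covering automorphisms. Let $f$ be the time one map of the lift of $I_{|N}$ that starts at the identity. It preserves the orientation, commutes with the covering automorphisms and has no fixed point. In particular every component of $\hN$ is a plane. A set $K\subset \hN$ is \emph{free} if $f(K)\cap K=\emptyset$.

\subsection{Brouwer lines and strips}\label{ss:lines}

An oriented, properly embedded line $\lambda$ in a component of $\hN$ has an open left side $L(\lambda)$ and an open right side $R(\lambda)$, with closures $\ov L(\lambda)$ and $\ov R(\lambda)$. It is a \emph{Brouwer line} if $f(\lambda)\subset R(\lambda)$ and $f^{-1}(\lambda)\subset L(\lambda)$. Then $f(\ov R(\lambda))\subset R(\lambda)$, and
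\[
S_\lambda=\{z\in\ov L(\lambda): f(z)\in\ov R(\lambda)\}
\]
is a closed topological strip bounded by $\lambda$ and $f^{-1}(\lambda)$. Its interior is free.

Given a foliation of $\hN$, we write $\ell_z$ for the leaf through $z$. A positively transverse path meets each leaf at most once. All leaves are Brouwer lines if and only if every $z$ is joined to $f(z)$ by a positively transverse path \cite[p.~4]{LC05}. The leaves met by this path are exactly the leaves $\ell$ with $z\in S_\ell$. So the homotopically transverse foliations of $N$ correspond to the invariant foliations of $\hN$ by Brouwer lines.

Suppose that $N$ has a conformal structure. By the theorems of Riemann and Carath\'eodory, there are an open interval $J$ and a homeomorphism $\psi:[0,1]+iJ\to S_\lambda$ which is conformal in the interior and sends $iJ$ onto $\lambda$. We say that $S_\lambda$ is \emph{infinite} if $J=\R$. In that case $\psi$ is unique up to a vertical translation.

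An open Riemann surface is \emph{parabolic} if its bounded subharmonic functions are constant. Every open oriented surface has a parabolic structure, obtained by inserting long cylinders along the boundaries of an exhaustion.

\subsection{Small families}

Let $M^+$ be the one-point compactification of $M$, or $M$ itself if it is compact. We embed $M^+$ in $\R^5$ and put $X^+=M^+\setminus N$.

Consider an invariant family of relatively compact sets, each contained in one component of $\hN$. We call it \emph{null} if every sequence of members lying in distinct orbits has a subsequence whose projections shrink to a point of $X^+$. Equivalently, the family is locally finite, and for each $\varepsilon>0$ only finitely many orbits have a projection of diameter greater than $\varepsilon$. A collection of sets is \emph{small} if there is a null family such that each of the sets lies in one of its members.

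Null families remain null under the following operations: applying $f^{\pm1}$; thickening the members to suitable open neighbourhoods; adding to each member the members of another null family that meet it. The next lemma gives one more operation.

\begin{Lemma}\label{L:fill}
Suppose that $X$ has at least two points, and consider a null family of open sets $O$. Let $O^*$ be the union of $O$ and of the compact components of its complement. Then the open sets $O^*$ form a null family, and $H_1(O^*)=0$.
\end{Lemma}

\begin{proof}
The complement of $O^*$ has no compact component, so $H_1(O^*)=0$. Each $m\in X^+$ has arbitrarily small open neighbourhoods $W$ such that $M\setminus W$ is a connected subsurface meeting $X$. No component of $N\setminus W$ is then compact, and the same holds for its preimage in $\hN$. So $\pi(O)\subset W$ implies $\pi(O^*)\subset W$.
\end{proof}

\section{Presentation of the proof}\label{s:pres}

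\subsection{Four propositions}

The first proposition is proved in Section~\ref{s:fol}, and the other three in Section~\ref{s:iso}.

\begin{Prop}\label{P:fol}
There exist an invariant foliation of $\hN$ by Brouwer lines, and a small collection of paths $\alpha_z,\beta_z$ $(z\in\hN)$ from $z$ to $f(z)$, such that
\[
\alpha_z\subset\ov R(\ell_z)\qquad\text{and}\qquad\beta_z\subset\ov L(\ell_{f(z)}).
\]
\end{Prop}

Now consider any invariant foliation by Brouwer lines, and a conformal structure on $N$ for which the strips of all the leaves are infinite. For $w\in\hN$, let $\psi_w:[0,1]+i\R\to S_{\ell_w}$ be the conformal parametrization with $\psi_w(0)=w$. Define $y(w)\in\R$ by $\psi_w(1+iy(w))=f^{-1}(w)$, and put
\begin{equation}\label{E:k}
k_t(w)=\psi_w\bigl(t+it\,y(w)\bigr),\qquad t\in[0,1].
\end{equation}
In other words, we join $w$ to $f^{-1}(w)$ by a straight segment in the conformal coordinate.

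\begin{Prop}\label{P:iso}
The maps $k_t$ form an isotopy of $\hN$ from the identity to $f^{-1}$, which commutes with the covering automorphisms. Every path $t\mapsto k_t^{-1}(z)$ is positively transverse to the foliation.
\end{Prop}

\begin{Prop}\label{P:par}
If every component of $N$ is compact or parabolic, then the strip of every Brouwer line is infinite.
\end{Prop}

\begin{Prop}\label{P:ext}
Suppose that $X$ contains a continuum that is not a point. Give $M$ a conformal structure, parabolic if $M$ is open, and take the foliation of Proposition~\ref{P:fol}. Then the strips of all the leaves are infinite. Moreover $\pi(w_n)\to m\in X$ implies $\pi(k_t(w_n))\to m$, uniformly in $t$.
\end{Prop}

\subsection{Proof of the theorems}

\begin{proof}[Proof of Theorem~\ref{Th:any}]
Give each component of $N$ a compact or parabolic conformal structure. By Propositions~\ref{P:par} and~\ref{P:iso}, the isotopy $(k_t^{-1})$ projects to an isotopy of $N$ with positively transverse trajectories. Its lift ends at $f$, so these trajectories are homotopic to those of $I$.
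\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:main}]
By Theorem~\ref{Th:BCL} we may start from a maximal isotopy $I\ge I_0$, and we take $I=I_0$ if $I_0$ is maximal. Let $\mc F$ be the projection of the foliation of Proposition~\ref{P:fol}.

If $X$ is empty or totally disconnected, apply Theorem~\ref{Th:any}. In this case every isotopy of $N$ starting at the identity extends to an isotopy of $M$ fixing $X$ \cite[\S1.4(c)]{BCL}.

Otherwise, by Propositions~\ref{P:ext} and~\ref{P:iso}, the projection of $(k_t)$ extends by the identity on $X$ to a continuous family of bijections of $M$. By invariance of domain this is an isotopy, and so is the family of inverses.

In both cases we obtain an isotopy of $F$ which fixes $X$, and whose trajectories in $N$ are positively transverse and homotopic to those of $I$. Its fixed set is therefore $X$, it is maximal, and it is $\ge I_0$.
\end{proof}

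\section{Existence of a foliation with small paths}\label{s:fol}

This section proves Proposition~\ref{P:fol}.

\subsection{Triangles that are not free}

Choose a triangulation $\mc T_0$ of $N$ whose triangles lift to a null family.

\emph{We may assume that no triangle is contained in $\Fix(F)$.} Indeed, choose a closed disc $V$ in the interior of each triangle contained in $\Fix(F)$. Compose $F$ with a homeomorphism which is supported in these discs and is nontrivial on each. On a lift $\widehat V$ of $V$, the map $f$ is a covering automorphism $g\neq1$. So the new lift $f'$ has no fixed point, and Alexander's trick gives a maximal isotopy of the new map with the same set $X$.

Suppose that the proposition holds for $f'$. For $z\in\widehat V$, follow $\ell_z$ inside $\widehat V$ along an arc $\sigma$ up to a point $w\in\partial\widehat V$. Then $g\sigma$ is an arc of a leaf, and it joins $f(z)$ to $f(w)=f'(w)$. Hence $\ell_z=\ell_w$ and $\ell_{f(z)}=\ell_{f'(w)}$. It follows that the leaves are Brouwer lines of $f$. The required paths are $\alpha_w$ and $\beta_w$, extended by $\sigma$ and $g\sigma$.

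\begin{Lemma}\label{L:tri}
There is a triangulation of $N$, lifting to a triangulation $\mc T$ of $\hN$, such that the triangles of $\mc T$ form a null family and the interior of each of them is not free.
\end{Lemma}

\begin{proof}
In the interior of each triangle $\tau$ of $\mc T_0$ choose two points $a_\tau,b_\tau$, so that all the points $a_\tau$, $b_\tau$, $F(a_\tau)$ are distinct. We call them marked points. Let $\gamma_\tau$ be a path which goes from $b_\tau$ to $a_\tau$ in $\tau$ and then follows the trajectory of $a_\tau$. The isotopy $I$ extends continuously to $M^+$ and fixes $X^+$. So the $\gamma_\tau$ have compact neighbourhoods $K_\tau\subset N$ which form a locally finite family in $N$, with diameters tending to $0$.

Split the set of triangles into finite layers $J_1,J_2,\dots$, so that $K_\tau\cap K_{\tau'}=\emptyset$ when the indices of the layers differ by at least $2$. Let $\delta_j$ be the largest diameter of the $K_\tau$ with $\tau\in J_j$. Each of these sets lies in a closed cube of $\R^5$ with side $6\delta_j$ and centre $4\delta_j\nu$, for some $\nu=\nu(\tau)\in\Z^5$. Call \emph{zone} the union of the $K_\tau$ with given $(j,\nu)$, and call $(j,\nu)\bmod 2$ its \emph{colour}. There are at most $64$ colours. Zones of the same colour are disjoint, and the zones form a locally finite family with diameters tending to $0$.

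For each colour in turn, perform an isotopy supported in the zones of that colour. It pushes the corresponding points $b_\tau$ to $F(a_\tau)$, one after another, along paths homotopic to $\gamma_\tau$. Each push is chosen to fix the other marked points. Let $h$ be the composition of these maps, and let $\widehat h$ be the lift given by the isotopies. The image under $\widehat h$ of a lift of $\tau$ contains in its interior a lift $\widehat a$ of $a_\tau$ and the point $f(\widehat a)$. Since $h$ is a composition of at most $64$ maps that move points only within zones, these images form a null family.
\end{proof}

\subsection{Bricks}

Take an invariant subdivision of $\mc T$, and an invariant partition of its vertices into finite classes, each spanning a connected subgraph. The \emph{brick} of a class is the union of the closed dual cells of its vertices. Every union of bricks is a subsurface with boundary, whose interior is connected if the union is. Two distinct bricks are \emph{neighbours} if they meet, and they then share an arc. We write $B\to C$ if $f(B)\cap C\ne\emptyset$.

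If the bricks are free, \emph{the relation $\to$ has no cycle}. This is Franks' lemma \cite{Fr}: an orientation preserving plane homeomorphism without fixed point has no cycle of pairwise disjoint free open discs, each meeting the image of the previous one. To apply it to a cycle of closed bricks, perturb $f$ slightly near finitely many points so that the intersections occur between interiors, and then choose discs in these interiors.

\begin{Lemma}\label{L:bricks}
There is an invariant decomposition into free bricks, forming a null family, in which every brick $B$ has neighbours $B^-$ and $B^+$ with $B^-\to B\to B^+$.
\end{Lemma}

\begin{proof}
All choices are invariant, and all arcs are piecewise linear with respect to $\mc T$.

\textbf{Seeds.} Cut the $1$-skeleton of $\mc T$ at a locally finite set of interior points of the edges, called \emph{junctions}. Do this so finely that the resulting closed pieces are free trees that embed in $N$. Attach to each piece $P$ a \emph{hair}: an arc $H:[0,1]\to\hN$ which starts at a point of $P$ that is not a junction, and then runs in the interior of a triangle. By Lemma~\ref{L:tri} we can make $H$ pass through some point and through its image. Each triangle receives finitely many hairs. So we can take the hairs pairwise disjoint, and disjoint from the images of the junctions under $f^{\pm1}$.

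Put $P_s=P\cup H([0,s])$, and let $s^*>0$ be the first time at which $P_s$ is not free. There are points $x$ and $y=f(x)$ in $P_{s^*}$, one of which is $H(s^*)$. Neither of them is a junction. Choose free open discs $D_x\ni x$ and $D_y\ni y$ that meet no other piece or hair, all these discs being pairwise disjoint.

Take $s<s^*$ close to $s^*$. The \emph{seed} $\Sigma=P_s$ is free, and it contains points $x'\in D_x$ and $y'\in D_y$ with $f(x')\in D_y$ and $f^{-1}(y')\in D_x$. Join $\Sigma$ to $f(x')$ by an arc in $D_y$, and to $f^{-1}(y')$ by an arc in $D_x$, each arc meeting $\Sigma$ only at its origin. These two \emph{whiskers} are free.

Subdivide $\mc T$ so that the seeds, the whiskers, the junctions and the points $x',y'$ are subcomplexes. Form the following classes:
\begin{itemize}
\item the vertices of each seed, a junction being given to one of its two seeds;
\item the vertices of each whisker, except its origin;
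\item each remaining vertex on its own.
\end{itemize}
If the subdivision is fine enough, all the bricks are free.

\textbf{Merging.} Call a class \emph{ordinary} if it contains no seed class. Suppose that an ordinary class and a neighbouring class have bricks with a free union. Then merge them, and merge their translates likewise. Repeat this as long as possible, treating the triangles of $\mc T$ one after another.

Every vertex on the $1$-skeleton of $\mc T$ belongs to a seed class. So an ordinary class always lies in the interior of one triangle, and it is never merged with one of its translates. The class of a seed stays within the triangles that meet its piece $P$. The process is therefore locally finite, and the final bricks are free and form a null family.

\textbf{Neighbours.} Let $B$ be the brick of a seed. The bricks containing its two whisker classes meet $f(B)$ and $f^{-1}(B)$ respectively. They differ from $B$, which is free, and they are neighbours of $B$.

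Now let $B$ be ordinary. Each neighbour $D$ satisfies $B\to D$ or $D\to B$. Suppose that $D\to B$ for all of them. The connected set $f(D)$ meets $B$, and it also meets $f(B)$, which is disjoint from $B$. So it meets $\partial B$, and $D\to D'$ for some neighbour $D'$ of $B$. There are finitely many neighbours, so we get a cycle, which is impossible. This gives $B^+$, and the same argument for $f^{-1}$ gives $B^-$.
\end{proof}

We keep this decomposition, and work in one component of $\hN$, with covering group $G$. This group acts freely on the bricks. Let $<$ be the transitive closure of $\to$, which is a strict partial order. Put
\[
A(B)=\bigcup_{C\ge B}C,\qquad A'(B)=\bigcup_{C> B}C,\qquad P(B)=\bigcup_{C\le B}C,\qquad P'(B)=\bigcup_{C< B}C .
\]
The bricks $C$ with $B\to C$ cover the connected set $f(B)$, and each of them meets it. So their union is connected, and it contains the neighbour $B^+$. By induction $A(B)$ and $A'(B)$ are connected. They are unbounded, since there is no cycle. The same holds for $P(B)$ and $P'(B)$.

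\subsection{An invariant total order}

\begin{Prop}\label{P:order}
The order $<$ extends to a $G$-invariant total order $\prec$ on the bricks.
\end{Prop}

For abelian groups this follows from a classical argument.

\begin{Lemma}\label{L:abel}
Let a torsion-free abelian group act freely on a partially ordered set, preserving the order. Then the order has an invariant total extension.
\end{Lemma}

\begin{proof}
By Zorn's lemma take a maximal invariant extension $\le$, and suppose that $x$ and $y$ are incomparable. Adding all the relations $gx<gy$ must create a cycle. So there are $h_1,\dots,h_p$ with product $1$ such that $y\le h_ix$ for all $i$. In the same way there are $k_1,\dots,k_q$ with product $1$ such that $x\le k_jy$ for all $j$. Hence $y\le h_ix\le h_ik_jy$.

The product of all the $h_ik_j$ is $1$. Chaining the inequalities, in any order, shows that they are all equalities. Thus $y=h_ix$ for every $i$. The $h_i$ are then equal, so they are trivial, and $x=y$. This is a contradiction.
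\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:order}]
We may assume that $G$ is not abelian. Identify the plane with the hyperbolic disc $\HH$, so that $G$ is a torsion-free non-elementary Fuchsian group. We shall construct an action $g\mapsto\widehat g$ of $G$ on $\R$, lifting its action on $\partial\HH$, and a real function $\rho$ on the bricks, such that
\begin{equation}\label{E:rho}
\rho(gB)=\widehat g\,\rho(B)\qquad\text{and}\qquad B\to C\ \Longrightarrow\ \rho(C)\le\rho(B).
\end{equation}
This is enough. The stabilizer of a real number fixes a point of $\partial\HH$, so it is trivial or infinite cyclic. By Lemma~\ref{L:abel} we can order one fibre of $\rho$ in each orbit of fibres, invariantly under its stabilizer, and transport this order by $G$. Bricks in different fibres are then ordered by decreasing $\rho$.

\textbf{Lifted directions.} For $z\ne w$, let $\xi(z,w)\in\partial \HH$ be the endpoint of the geodesic ray from $z$ through $w$. Let $\theta:\HH\to\R$ be a lift of $z\mapsto\xi(z,f(z))$ to the universal covering of $\partial\HH$. Each $g\in G$ has a unique lift $\widehat g$ to $\R$ with $\theta\circ g=\widehat g\circ\theta$. This defines an action by increasing homeomorphisms.

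Let $\lambda$ be a Brouwer line. The set $\{(z,w)\in\ov L(\lambda)\times\ov R(\lambda):z\ne w\}$ is simply connected, and $S_\lambda$ is connected. So $\xi$ has a unique lift $\Theta_\lambda$ on this set with $\Theta_\lambda(z,f(z))=\theta(z)$ for all $z\in S_\lambda$. We shall use the following remark.

\smallskip\noindent$(*)$\quad \emph{Suppose that $\ov L(\lambda)\subset\ov L(\mu)$, and that some $z\in\ov L(\lambda)$ has $f(z)\in\ov R(\mu)$. Then $\Theta_\lambda=\Theta_\mu$ on their common domain.}

\smallskip\noindent Indeed, this domain is connected, and the two lifts agree at $(z,f(z))$.

\textbf{The function $\rho$.} Let $\lambda_B$ be the boundary of the component of $\HH\setminus A(B)$ that contains $\Int P'(B)$. Let $\lambda'_B$ be the boundary of the component of $\HH\setminus A'(B)$ that contains $\Int P(B)$. Since the four sets are connected and unbounded, these boundaries are lines. Orient them so that these components lie on their left.

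They are Brouwer lines. For instance $f(\lambda_B)\subset\Int A(B)\subset R(\lambda_B)$. Also $\lambda_B$ is covered by bricks $D$ lying on its left, and $f^{-1}(D)\subset\Int P(D)\subset L(\lambda_B)$ for each of them. Define
\[
\rho(B)=\limsup_{w\in A'(B),\ w\to\infty}\Theta_{\lambda'_B}(z,w),\qquad z\in \ov L(\lambda'_B).
\]
As $w\to\infty$, the point $\xi(z,w)$ approaches $w$ in the closed disc, uniformly for $z$ on a compact path. So $\rho(B)$ does not depend on $z$. It is clearly equivariant.

Suppose that $B\to C$. We have $A'(B)\supset A(C)\supset A'(C)$ and $P(B)\subset P'(C)\subset P(C)$. Hence $\ov L(\lambda'_B)\subset\ov L(\lambda_C)\subset\ov L(\lambda'_C)$. Apply $(*)$ to the first two lines, with a point of $B\cap f^{-1}(C)$. Apply it to the last two, with a point of $C^-\cap C$. The three lifts therefore agree for $z\in\Int B$ and $w\in A'(C)$, and $\rho(C)\le\rho(B)$.

\textbf{The function $\rho$ is finite.} Fix $z\in\Int B$, and suppose that $\Theta_{\lambda'_B}(z,\cdot)$ is unbounded on $A'(B)$. Take a hyperbolic element $g\in G$, with axis $c$. Take a large disc $\Delta\supset B$ centred on $c$, whose diameter exceeds the translation length of $g$.

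Outside $\Delta$, the lifts of $\xi(z,\cdot)$ and of the polar angle differ by a bounded amount. So $\Int A'(B)$ contains a path outside $\Delta$ along which the polar angle varies by more than $6\pi$. The set $\Int P(B)$ contains a path, disjoint from the first one, which starts on $\partial\Delta$, stays outside $\Delta$, and goes further out than the first one. The polar angle varies by more than $4\pi$ along this second path.

We can thus find subpaths $\alpha\subset \Int A'(B)$ and $\beta\subset\Int P(B)$ in the same closed half-plane bounded by $c$, each joining the two components of $c\setminus\Delta$. They are disjoint, so their endpoints bound nested segments of $c$. Both segments are longer than the translation length of $g$. Consequently the endpoints of $g^j\alpha$ and of $\beta$ alternate on $c$ for some $j=p>0$, and for some $j=-q<0$. For these two values $g^j\alpha$ meets $\beta$, which gives $g^jB<B$. Then $g^{pq}B<B$ and $g^{-pq}B<B$, and we have a cycle. This contradiction completes the proof of \eqref{E:rho}.
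\end{proof}

\subsection{The foliation}

The boundaries of the bricks form a trivalent graph. Its \emph{vertices} are the points that lie in three bricks, and its \emph{edges} are the arcs between them.

\begin{Lemma}
Every brick $B$ is a disc. Its boundary is the union of an arc along which the neighbours are $\prec B$ and an arc along which they are $\succ B$.
\end{Lemma}

\begin{proof}
Suppose that a brick $C$ lies in a bounded component of the complement of $B$. The unbounded connected sets $A(C)$ and $P(C)$ then both contain $B$, which gives a cycle. So $B$ is a disc.

Let $D\succ B$ be a neighbour. The connected set $A(D)$ contains $f(D)$, which meets $f(B)$. So all these neighbours lie in the component of $\bigcup_{C\succ B}C$ that contains $f(B)$. Likewise all the neighbours $\prec B$ lie in one component of $\bigcup_{C\prec B}C$. By Jordan's theorem the two kinds cannot alternate around $\partial B$. Both kinds occur, by Lemma~\ref{L:bricks}.
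\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:fol}]
The set $\{\text{bricks}\}\times\Q$, ordered lexicographically, is isomorphic to $\Q$. Completing it gives an action of $G$ on $\R$ by increasing homeomorphisms. It also gives an equivariant family of disjoint intervals $[a_B,b_B]$, corresponding to $\{B\}\times[0,1]$, which are ordered like the bricks.

Choose invariant neighbourhoods $V(B)$ of the bricks, forming a null family, so thin that $f(V(B))$ meets $V(C)$ only if $B\to C$. Tile the plane invariantly by the following rectangles.
\begin{itemize}
\item For each brick $B$, a rectangle $Q_B\subset B$, obtained by removing a thin collar. Its two long sides run along the two arcs of the lemma, and its two short sides lie near their common endpoints.
\item For each edge $e$ between bricks $B\prec C$, a thin rectangle $R_e\subset V(B)\cap V(C)$ along $e$. Its long sides lie on long sides of $Q_B$ and of $Q_C$.
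\end{itemize}
At a vertex with bricks $B_1\prec B_2\prec B_3$ and edges $e_{12},e_{23},e_{13}$, we arrange that the short side of $R_{e_{13}}$ is the union of short sides of $R_{e_{12}}$, $Q_{B_2}$ and $R_{e_{23}}$. This is the usual fibred neighbourhood of a train track.

Define a function $u$ on each rectangle as a product coordinate that is constant on the long sides. It runs through $[a_B,b_B]$ on $Q_B$, increasing towards the higher neighbours, and through $[b_B,a_C]$ on $R_e$. These ranges fit together at each vertex, since
\[
[b_{B_1},a_{B_3}]=[b_{B_1},a_{B_2}]\cup[a_{B_2},b_{B_2}]\cup[b_{B_2},a_{B_3}].
\]
Choose $u$ first on the short sides and then in the rectangles, once in each orbit. We obtain an equivariant topological submersion $u$ from the plane to $\R$. Its levels define an invariant foliation, which we orient so that $u$ increases from left to right.

Let $z$ be a point. Put $D=B$ if $z\in Q_B$, and otherwise put $D=C$, where $z\in R_e$ and $e$ lies between $B\prec C$. Then $z\in V(D)$ and $u(z)\le b_D$. Let $Z$ be the union of the $Q_E$ with $D\to E$, and of the $R_{e'}$ such that $e'$ lies between two such bricks $E$. The set $Z$ is connected, it contains $f(z)$, and $u>b_D$ on $Z$.

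We now build $\alpha_z$. From $z$, move with $u$ increasing to the long side of $Q_D$ on which $u=b_D$. Follow this side to the rectangle of an edge between $D$ and $D^+$. Cross this rectangle to $Q_{D^+}\subset Z$, and go to $f(z)$ inside $Z$.

Along this path $u\ge u(z)$, whereas $u<u(z)$ immediately to the left of $\ell_z$. So $\alpha_z\subset\ov R(\ell_z)$, and $f(z)\in R(\ell_z)$ because $u(f(z))>u(z)$. The path lies in the union of $V(D)$ and of the $V(E)$ with $D\to E$, and these unions form a null family.

The same argument for $f^{-1}$ and the reversed order gives $\beta_z$, and shows that $z\in L(\ell_{f(z)})$. In particular the leaves are Brouwer lines.
\end{proof}

\section{Transverse isotopies}\label{s:iso}

\subsection{Construction of the isotopy}

We work under the hypotheses of Proposition~\ref{P:iso}.

\begin{Lemma}\label{L:cont}
If $w_n\to w$, then $\psi_{w_n}\to\psi_w$ uniformly on compact sets. If moreover $z_n\in S_{\ell_{w_n}}$ tends to $z\in S_{\ell_w}$, then $\psi_{w_n}^{-1}(z_n)\to\psi_w^{-1}(z)$.
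\end{Lemma}

\begin{proof}
Write $\ell=\ell_w$ and $\ell_n=\ell_{w_n}$. Fix $T>2$, and put $Q=\psi_w([0,1]+i[-T,T])$. Choose disjoint flow boxes, one for the foliation along $Q\cap\ell$ and one for its image by $f^{-1}$ along $Q\cap f^{-1}(\ell)$. For large $n$, the lines $\ell_n$ and $f^{-1}(\ell_n)$ cross their respective boxes in one plaque each.

They meet a fixed neighbourhood of $Q$ nowhere else. Indeed, a point of $S_\ell\setminus\ell$ is separated from $\ell$ by some leaf met by its transverse path, and this leaf also separates it from $\ell_n$ for large $n$. The same argument applies to $f^{-1}(\ell_n)$. By sliding plaques we obtain homeomorphisms $j_n$, tending to the identity, such that $j_n(w)=w_n$ and such that $j_n^{-1}(S_{\ell_n})$ coincides with $S_\ell$ near $Q$.

Let $\varphi_n:[0,1]+i[-T_n,T'_n]\to j_n(Q)$ be the conformal homeomorphism which matches the corners and sends $0$ to $w_n$. Rad\'o's theorem \cite[Theorem 2.11]{Po} states that the normalized Riemann maps of uniformly converging Jordan curves converge uniformly on the closed disc. Hence $T_n$ and $T_n'$ tend to $T$, and $\varphi_n\to\psi_w$ uniformly on $[0,1]+i[-T+1,T-1]$, with the corresponding convergence of the inverses.

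The map $\psi_{w_n}^{-1}\circ\varphi_n$ is univalent, fixes $0$ and preserves each vertical boundary line. By Schwarz reflection it extends to the band $|\operatorname{Im}\zeta|<T-1$ and commutes with $\zeta\mapsto\zeta+2$. In the coordinate $e^{i\pi\zeta}$ it becomes a univalent map of degree one from an annulus to $\C^*$, which fixes $1$. As $T\to\infty$ the annuli exhaust $\C^*$. Such maps form a normal family, and their only possible limit is the identity. Letting $n\to\infty$ and then $T\to\infty$ proves both assertions.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:iso}]
By Lemma~\ref{L:cont}, the function $y$ and the map $(t,w)\mapsto k_t(w)$ are continuous. We have $k_0=\mathrm{id}$ and $k_1=f^{-1}$. The covering automorphisms are conformal, so they commute with $k_t$.

Fix a leaf $\ell$ and a conformal parametrization $\psi$ of $S_\ell$. The function $h_\ell=\operatorname{Re}\psi^{-1}$ does not depend on the choice of $\psi$. Write $f^{-1}(\psi(i\eta))=\psi(1+i\kappa(\eta))$. The homeomorphism $\kappa$ of $\R$ is increasing, because $S_\ell$ lies to the left of $\ell$ and to the right of $f^{-1}(\ell)$. Formula \eqref{E:k} reads
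\[
k_t(\psi(i\eta))=\psi\bigl(t+i\,((1-t)\eta+t\kappa(\eta))\bigr).
\]
So $k_t$ maps $\ell$ bijectively onto the level line $\{h_\ell=t\}$.

Now fix $z$. Let $(\ell^s)_{s\in[0,1]}$ be the leaves met by a positively transverse path from $z$ to $f(z)$. These are all the leaves whose strip contains $z$. By Lemma~\ref{L:cont} the function $s\mapsto h_{\ell^s}(z)$ is continuous, and it goes from $0$ to $1$.

This function is strictly increasing. Take $0<s<s'<1$, and put $\ell=\ell^s$ and $\ell'=\ell^{s'}$. The open set $\Omega=\Int S_\ell\cap\Int S_{\ell'}$ contains $z$, and its boundary lies in $\ell\cup f^{-1}(\ell')$. On the first part of the boundary $h_\ell=0<h_{\ell'}$, and on the second $h_\ell<1=h_{\ell'}$. The function $h_{\ell'}-h_\ell$ is bounded and harmonic on $\Omega$, which is conformally a subset of an infinite strip. The Phragm\'en--Lindel\"of principle shows that it is positive.

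So for each $t$ there is exactly one leaf $\ell^{s(t)}$ with $h_{\ell^{s(t)}}(z)=t$, and $s(t)$ increases strictly with $t$. It follows that $k_t$ is bijective, hence a homeomorphism, and that $k_t^{-1}(z)\in\ell^{s(t)}$. The path $t\mapsto k_t^{-1}(z)$ is therefore positively transverse.
\end{proof}

\subsection{The parabolic case}

\begin{proof}[Proof of Proposition~\ref{P:par}]
Suppose that $S_\lambda$ is not infinite. Then it is conformally a rectangle or a half-strip, with a horizontal side missing. Let $h$ be the harmonic measure of this side, extended by $0$ outside $S_\lambda$. It is a continuous subharmonic function on the plane, with $0\le h\le 1$ and $\sup h=1$. The upper semicontinuous regularization of $\sup_{g\in G}h\circ g$ is a bounded subharmonic function on a component of $N$. So it is identically $1$.

Fix a point $z$, a path $K$ from $z$ to $f(z)$, and a Jordan domain $D\supset K$. Since $\Int S_\lambda$ is free, it contains no translate of $K$. Hence each function $h\circ g$ vanishes on an unbounded connected set that meets $K$, and so on a continuum joining $K$ to $\partial D$. Beurling's estimate \cite[Chapter III]{GM} gives a constant $c<1$, independent of $g$, such that $h\circ g\le c$ on a fixed neighbourhood of $z$. This is a contradiction.
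\end{proof}

\subsection{Extension to the fixed set}

We work under the hypotheses of Proposition~\ref{P:ext}. The complement in $M$ of a nondegenerate continuum carries Green functions, so the components of $\hN$ are hyperbolic discs.

Let $z\in\hN$, let $K\subset\hN$ be a continuum, and let $c>0$. We say that $z$ \emph{$c$-sees} $K$ if $v(z)\ge c\min_Kv$ for every continuous superharmonic function $v\ge0$ on $\hN$. This holds if Brownian motion started at $z$ hits $K$ with probability at least $c$.

\begin{Lemma}\label{L:see}
Let $(K_n)$ be a small collection of continua, and let $x_n\in K_n$. Suppose that $z_n$ $c$-sees $K_n$, with $c$ independent of $n$.
\begin{enumerate}
\item If $\pi(x_n)\to m\in X^+$, then $\pi(z_n)\to m$.
\item If $\pi(x_n)$ stays in a compact subset of $N$, the hyperbolic distance from $z_n$ to $x_n$ is bounded.
\end{enumerate}
\end{Lemma}

\begin{proof}
In the first case $\pi(K_n)$ shrinks to $m$. Choose a nondegenerate continuum $E\subset X$ that does not contain $m$.

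If $m\in X$, use for $v$ the lifts of truncations of the Green function of $M\setminus E$ with pole $m$. This Green function tends to infinity on $\pi(K_n)$, hence at $\pi(z_n)$. It is bounded outside every neighbourhood of $m$, so $\pi(z_n)\to m$.

If $m=\infty$, take a regular exhaustion $(W_j)$ of $M$. Let $v_j$ be $0$ on $E$, $1$ outside $W_j$, and harmonic on $W_j\setminus E$. Since $M$ is parabolic, $v_j\to0$ uniformly on compact sets. For each $j$ we have $v_j(\pi(z_n))\ge c$ for large $n$. So $\pi(z_n)\to\infty$.

In the second case the $K_n$ have bounded hyperbolic diameter. It suffices to use a truncation of the Green function of the disc with pole $x_n$.
\end{proof}

The paths of Proposition~\ref{P:fol} enter through the next lemma.

\begin{Lemma}\label{L:cut}
There is a small collection consisting of:
\begin{enumerate}
\item for each $w$, a path $c_w\subset S_{\ell_w}$ from $f^{-1}(w)$ to $w$;
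\item for each leaf $\ell$ and each $z\in S_\ell$, a continuum $K_{\ell,z}\subset S_\ell$ which contains $z$ and meets both boundary lines.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $\ell=\ell_w$. The paths $f^{-1}(\alpha_w)\subset\ov R(f^{-1}(\ell))$ and $\beta_{f^{-1}(w)}\subset\ov L(\ell)$ both join $f^{-1}(w)$ to $w$. By Lemma~\ref{L:fill} they lie in a member $O^*$ of a fixed null family of open sets with $H_1(O^*)=0$. The interiors of $O^*\cap\ov R(f^{-1}(\ell))$ and $O^*\cap\ov L(\ell)$ cover $O^*$. By the Mayer--Vietoris sequence, $f^{-1}(w)$ and $w$ are joined by a path in the intersection of these two sets, which is $O^*\cap S_\ell$. This path is $c_w$.

For $z\in S_\ell$, follow $\alpha_z$ until it first meets $\partial S_\ell$. This happens at a point $w$ or $f^{-1}(w)$ with $w\in\ell$. Adding $c_w$ to this subpath gives $K_{\ell,z}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:ext}]
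\textbf{The strips are infinite.} Suppose that $S_\ell$ has a missing horizontal side, and fix $z\in\Int S_\ell$. Let $w_n\in\ell$ tend to that side. The paths $c_{w_n}$ leave every compact subset of $\hN$, so for large $n$ they separate $z$ from that side. Thus $z$ $c$-sees them, where $c>0$ is the harmonic measure of the side. Along a subsequence, $\pi(w_n)$ either converges to a point of $X^+$ or stays in a compact subset of $N$. Both cases contradict Lemma~\ref{L:see}, applied with $z_n=z$.

\textbf{An estimate in the strip.} There is a universal $c>0$ with the following property. Let $K\subset[0,1]+i\R$ be a continuum which meets both sides and the level $\operatorname{Im}\zeta=\eta$. Then Brownian motion started at $\frac12+i\eta$ and stopped on the sides hits $K$ with probability at least $c$.

Indeed, $K$ has a subcontinuum in the window $|\operatorname{Im}\zeta-\eta|\le1$ which either joins the two sides, or joins the level $\eta$ to one of the levels $\eta\pm1$. In the first case, consider the Brownian paths that leave the window through the top, and those that leave it through the bottom. In the second case, consider the paths that follow one of two fixed tubes; the tubes cross each other between these two levels, and then exit there, one on the left and one on the right. In each case we have two events of fixed positive probability, and the union of one path from each event meets $K$. So all the paths of one of the two events meet $K$.

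\textbf{Continuity.} Suppose that $\pi(w_n)\to m\in X$, and let $t_n\in[0,1]$. Put $\ell_n=\ell_{w_n}$, $\eta_n=t_n\,y(w_n)$, and
\[
z_n=k_{t_n}(w_n)=\psi_{w_n}(t_n+i\eta_n),\qquad o_n=\psi_{w_n}\bigl(\tfrac12+i\eta_n\bigr).
\]
In the coordinate $\psi_{w_n}$, the path $c_{w_n}$ joins $1+iy(w_n)$ to $0$, so it meets the level $\eta_n$. The continuum $K_{\ell_n,z_n}$ also meets this level, since it contains $z_n$. By the estimate above, $o_n$ $c$-sees both sets.

Lemma~\ref{L:see} applied to $c_{w_n}$ gives $\pi(o_n)\to m$. Now apply it to $K_{\ell_n,z_n}$. If a subsequence of $\pi(z_n)$ stayed in a compact subset of $N$, the corresponding $\pi(o_n)$ would do so too, which is false. If a subsequence of $\pi(z_n)$ tends to $m'\in X^+$, then so does the corresponding $\pi(o_n)$, and $m'=m$. Hence $\pi(z_n)\to m$.
\end{proof}

\end{document}
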